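\documentclass[10pt]{article}
\usepackage[a4paper, total={5.5in, 10in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\s{\sigma}
\newcommand\rt{\rtimes}
\newcommand\into{\hookrightarrow}

\numberwithin{equation}{section}
\title{\Large\textbf{A short proof of the composition series of representations
induced from ladder and cuspidal representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi_L$ be a ladder representation with all exponents at least $\frac12$, and let
$\s_c$ be a cuspidal representation of a symplectic or odd special orthogonal $p$-adic
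group. We give a short proof of Bo\v{s}njak's description of the composition factors of
$\pi_L\rt\s_c$. The minimal Jacquet module of $\pi_L\rt\s_c$ is multiplicity free, and we
show that two of its terms belong to the same composition factor exactly when the cuspidal
reducibility point occurs equally often among their exponents.
\end{abstract}

\section{\large{Introduction}}

Ladder representations of $p$-adic general linear groups \cite{LM} include the Speh
representations, from which the unitary dual is built, and their Jacquet modules are given
by a simple formula \cite{KL}. This makes them natural inducing data for classical groups.
Lapid and Tadi\'c \cite{LT} decided when the representation induced from a ladder
representation and a cuspidal representation is reducible. Bo\v{s}njak \cite{B} found all
of its composition factors when the exponents of the ladder are at least $\frac12$. Our aim
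is to give a simpler proof of her results.

The proof in \cite{B} lists the possible Langlands data with the help of the classification
of strongly positive representations \cite{Ma,MT}. It then shows that each candidate occurs,
by a multiplicity one computation in a larger induced representation. It also uses the
theorems of \cite{LT}. We find the composition factors first and name them afterwards. Each
term of the minimal Jacquet module is a sequence of exponents, and we sort these sequences
by the number of times the reducibility point occurs. Rank one isomorphisms show that each
class lies in a single composition factor. Removing the first exponent shows, by induction,
that no composition factor meets two classes. Beyond general facts on parabolic induction,
this needs only the formulas for Jacquet modules in \cite{KL,T} and reducibility in rank one.
Casselman's criterion and the Langlands classification serve only to name the factors. We
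use neither \cite{LT} nor any classification of discrete series of classical groups, and we
obtain the minimal Jacquet module of every factor along the way.

The tools have earlier sources. Grouping exponents by rank one moves goes back to Rodier
\cite{Ro} for regular principal series. It underlies the theory of calibrated modules of
Hecke algebras, due to Ram \cite{Ra}, with related versions in \cite{DR,KR}. Our
Theorem~\ref{length} is a statement of that kind, proved directly for the group. The ordered
set attached to a ladder comes from the graph of \cite{LM,KL}. Removing one cuspidal factor
at a time is the method of derivatives of Jantzen \cite{J} and M\'inguez \cite{Mi}, which
Atobe \cite{A} applies to his analogue of ladder representations for classical groups.

Section~\ref{s2} fixes notation and states the results we quote. Section~\ref{s3} computes
the length. Sections~\ref{s4} and~\ref{s5} identify the tempered and the non-tempered
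factors. There Theorem~\ref{temp} recovers \cite[Theorem 3.1]{B}, and Theorem~\ref{main}
recovers \cite[Proposition 4.1 and Theorem 4.2]{B}.

We close with the statement on the length, which is \cite[Theorem 1.1]{B}. Let $\rho$ be an
irreducible unitary cuspidal representation of a general linear group, and $\s_c$ an
irreducible cuspidal representation of a symplectic or odd special orthogonal group. Let
$t\ge1$, $\frac12\le a_1<\dots<a_t$ and $b_1<\dots<b_t$, with $b_i-a_i\in\Z_{\ge0}$. Write
$\pi_L$ for the unique irreducible subrepresentation of
\[
\delta([\nu^{a_1}\rho,\nu^{b_1}\rho])\times\dots\times\delta([\nu^{a_t}\rho,\nu^{b_t}\rho]).
\]

\begin{theorem}\label{intro}
Suppose that exactly $m$ of the sets $\{a_i,a_i+1,\dots,b_i\}$, $1\le i\le t$, contain an
$x$ such that $\nu^x\rho\rt\s_c$ is reducible. Then $\pi_L\rt\s_c$ is multiplicity free of
length $m+1$.
\end{theorem}

\section{\large{Preliminaries}}\label{s2}

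Let $F$ be a non-archimedean local field of characteristic not two, and let $G_n$ run
through one of the series $Sp(2n,F)$, $SO(2n+1,F)$. We follow the notation of \cite{T}.
Thus $\nu=|\det|_F$, the symbols $\times$ and $\rt$ denote normalized induction, and
$\widetilde\pi$ is the contragredient of $\pi$. The maps $m^*$ and $\mu^*$ are the sums of
the semisimplified Jacquet modules along the standard parabolic subgroups with Levi factors
$GL_k\times GL_{n-k}$ and $GL_k\times G_{n-k}$. If
$(m^*\otimes1)m^*(\pi)=\sum\pi_1\otimes\pi_2\otimes\pi_3$ and
$\mu^*(\tau)=\sum\xi\otimes\tau'$, then Tadi\'c's formula \cite[Theorems 5.4 and 6.5]{T} reads
\begin{equation}\label{tadic}
\mu^*(\pi\rt\tau)=\sum(\widetilde{\pi_3}\times\pi_1\times\xi)\otimes(\pi_2\rt\tau').
\end{equation}

For $x>0$ put $\rho_x=\nu^x\rho$ and $\rho_{-x}=\nu^{-x}\widetilde\rho$. There is at most
one $x>0$ for which $\rho_x\rt\s_c$ reduces, and if there is one then
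$\rho\simeq\widetilde\rho$ \cite{S}. We call this number $\alpha$, and put $\alpha=0$ if it
does not exist.

Let $[x,y]=\{x,x+1,\dots,y\}$. For $x\le y$ of the same sign, $\delta[x,y]$ is the unique
irreducible subrepresentation of $\rho_y\times\rho_{y-1}\times\dots\times\rho_x$. Factors
$\delta[x,x-1]$ are to be omitted. Let $\delta_i=\delta[x_i,y_i]$, with $x_i+y_i$
increasing in $i$. Then $\delta_1\times\dots\times\delta_l$ has a unique irreducible
subrepresentation $L(\delta_1,\dots,\delta_l)$, whose contragredient is
$L(\widetilde{\delta_l},\dots,\widetilde{\delta_1})$. If moreover $x_l+y_l<0$ and $\s$ is
irreducible and tempered, then $\delta_1\times\dots\times\delta_l\rt\s$ has a unique
irreducible subrepresentation $L(\delta_1,\dots,\delta_l;\s)$. This is the Langlands
classification.

\medskip
A \emph{word} is a sequence $w=(w_1,\dots,w_n)$ of nonzero real numbers, called its letters.
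Put
\[
I(w)=\rho_{w_1}\times\dots\times\rho_{w_n}\rt\s_c .
\]
We call $w$ a \emph{word of} a representation $\tau$ if
$\rho_{w_1}\otimes\dots\otimes\rho_{w_n}\otimes\s_c$ occurs in the corresponding Jacquet
module of $\tau$. The words of $\tau$, counted with multiplicity, are those of its
composition factors taken together. We need four standard facts. In the last three, $\tau$
is an irreducible subquotient of some $I(w)$.

\begin{enumerate}[label=(F\arabic*)]
\item The isomorphism class of $I(w)$ does not change if we swap adjacent letters $x,y$ with
$|x-y|\neq1$, or change the sign of a last letter $x\neq\pm\alpha$. Indeed,
$\rho_x\times\rho_y$ is then irreducible \cite{Z}, and so is $\rho_x\rt\s_c$. They have the
same composition factors as $\rho_y\times\rho_x$ and $\rho_{-x}\rt\s_c$, respectively.

\item The representation $\tau$ has at least one word, and $v$ is a word of $\tau$ if and
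only if $\tau\into I(v)$. Every embedding of $\tau$ into a representation induced from an
irreducible cuspidal one is of this form \cite[\S2]{BZ}.

\item If the concatenation $vv'$ is a word of $\tau$, then $\tau\into\xi\rt\tau'$ with $\xi$
and $\tau'$ irreducible, where the cuspidal support of $\xi$ is given by the letters of $v$.
This follows from (F2) and exactness of induction. By Frobenius reciprocity,
$\xi\otimes\tau'\le\mu^*(\tau)$. Hence, for each word $w'$ of $\tau'$, some rearrangement of
$v$ followed by $w'$ is a word of $\tau$.

\item Every word of $\rho_x\rt\tau$ arises from a word of $\tau$ by inserting $x$ or $-x$ in
some position. This follows by iterating \eqref{tadic}.
\end{enumerate}

We now record the Jacquet modules of a ladder in terms of an ordered set. As is usual for
ladders, we take the $a_i$ congruent modulo $\Z$; Remark~\ref{classes} removes this
assumption from Theorem~\ref{intro}.

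\begin{dfn}
Let $\frac12\le a_1<\dots<a_t$ and $b_1<\dots<b_t$ be congruent modulo $\Z$, with
$b_i\ge a_i-1$. Their \emph{diagram} is the set
$P=\{(i,x):1\le i\le t,\ x\in[a_i,b_i]\}$, partially ordered by
\[
(i,x)\preceq(i',x')\iff i\le i'\ \text{ and }\ x'-x\le i'-i .
\]
We call $(i,x)$ a \emph{box} in row $i$ with exponent $x$. We put
\[
\pi(P)=L(\delta[a_1,b_1],\dots,\delta[a_t,b_t]),\qquad \Pi(P)=\pi(P)\rt\s_c .
\]
An \emph{ideal} is a subset of $P$ that contains every box below one of its boxes.
\end{dfn}

Empty rows are allowed for convenience. Deleting one changes neither $\pi(P)$ nor the order,
since boxes in rows $i<i'$ on opposite sides of it satisfy $x'-x>i'-i$.

\begin{lemma}\label{boxes}
Let $P$ be a diagram.
\begin{enumerate}[label=(\roman*)]
\item Boxes whose exponents differ by $0$ or $1$ are comparable.
\item Between two distinct boxes with the same exponent there is a third box.
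\item The exponents of two distinct boxes have sum greater than $1$.
\item The ideals are the sets $\{(i,x)\in P:x>c_i\}$, where $c_i\in[a_i-1,b_i]$ and
$c_1<\dots<c_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear from the definition. If $(i,x)$ and $(i',x)$ are boxes with $i<i'$, then
$a_i\le a_{i'}-1\le x-1$, so $(i,x-1)$ is a box between them. This gives (ii). Part (iii)
holds because all exponents are at least $\frac12$, with equality for at most one box.

The sets in (iv) are ideals, since $c_{i'}-c_i\ge i'-i$ for $i\le i'$. Conversely, an ideal
meets row $i$ in the boxes with $x>c_i$, for some $c_i\in[a_i-1,b_i]$. If $c_{i+1}\le c_i$,
then $(i,c_i)\prec(i+1,c_i+1)$ are boxes and the ideal contains only the larger one, which
is impossible.
\end{proof}

By (iv), if $J'\subseteq J$ are ideals then $J\setminus J'$ is again a diagram. Also by
(iv), the theorem of Kret and Lapid \cite[Theorem 2.1]{KL} takes the form
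\begin{equation}\label{kl}
m^*(\pi(P))=\sum_{J}\pi(J)\otimes\pi(P\setminus J),
\end{equation}
summed over the ideals of $P$. Together with \eqref{tadic} it gives
\begin{equation}\label{struct}
\mu^*(\Pi(P))=\sum_{J'\subseteq J}
\big(\widetilde{\pi(P\setminus J)}\times\pi(J')\big)\otimes\Pi(J\setminus J').
\end{equation}

\section{\large{Length of $\pi_L\rt\s_c$}}\label{s3}

Let $P$ be a diagram, and write $x_p$ for the exponent of a box $p$. The terms of
\eqref{struct} in which the first factor comes from a single box are
\begin{equation}\label{onebox}
\sum_{p\text{ minimal}}\rho_{x_p}\otimes\Pi(P\setminus\{p\})
\;+\sum_{p\text{ maximal}}\rho_{-x_p}\otimes\Pi(P\setminus\{p\}).
\end{equation}
Iterating, we obtain the words of $\Pi(P)$ by the following rule:
\begin{quote}
\emph{Remove the boxes one at a time. At each step, either remove a minimal remaining box
$p$ and write $x_p$, or remove a maximal remaining box $p$ and write $-x_p$.}
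\end{quote}
By Lemma~\ref{boxes}(i), each letter determines the box removed, so \emph{every word of
$\Pi(P)$ has multiplicity one}. By Lemma~\ref{boxes}(ii), \emph{no word begins with two
equal letters}.

The boxes that give the positive letters of a word $w$ form an ideal $J(w)$. For a given
ideal $J$, the words with $J(w)=J$ are the shuffles of two lists: the exponents of $J$ along
a linear extension, and the negated exponents of $P\setminus J$ along a reversed linear
extension.

Let $q_1\prec\dots\prec q_m$ be the boxes with exponent $\alpha$. Put $J_0=\emptyset$ and
$J_j=\{p:p\preceq q_j\}$ for $1\le j\le m$. Let $h(w)$ be the number of letters of $w$ equal
to $+\alpha$, and put
\[
W_j=\{w\text{ a word of }\Pi(P): h(w)=j\},\qquad 0\le j\le m .
\]
These sets partition the words of $\Pi(P)$. None is empty, since $W_j$ contains the words
with $J(w)=J_j$.

\begin{lemma}\label{join}
If an irreducible subquotient of $\Pi(P)$ has one word in $W_j$, then it has all the words
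in $W_j$.
\end{lemma}

\begin{proof}
By (F2), it is enough to show that the $I(w)$, $w\in W_j$, are all isomorphic. By (F1) and
Lemma~\ref{boxes}(iii), we may swap adjacent letters of opposite signs. By
Lemma~\ref{boxes}(i), we may also swap adjacent letters of the same sign that come from
incomparable boxes. Any two linear extensions of a finite ordered set are connected by swaps
of adjacent incomparable elements. So $I(w)$ depends only on $J(w)$.

Suppose that $J(w)$ has a maximal box $p$ with $x_p\ne\alpha$. We may assume that $p$ is
removed last. Changing the sign of the last letter then preserves $I(w)$ and $h(w)$, and
replaces $J(w)$ by $J(w)\setminus\{p\}$. Repeating this, we reach an ideal that contains
exactly $j$ of the boxes $q_i$ and has no maximal box outside the chain
$q_1\prec\dots\prec q_m$. That ideal is $J_j$.
\end{proof}

\begin{lemma}\label{separate}
The function $h$ is constant on the words of each irreducible subquotient $\tau$ of $\Pi(P)$.
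\end{lemma}

\begin{proof}
We use induction on the number of boxes. Suppose that $h$ is not constant on the words of
$\tau$, and let $j\ge1$ be its largest value. Choose a word $w^+$ with $J(w^+)=J_j$ in which
$q_j$ is removed last, and let $w^-$ be the same word with its last letter $\alpha$ replaced
by $-\alpha$. Then $w^+\in W_j$ and $w^-\in W_{j-1}$. By Lemma~\ref{join}, $w^+$ is a word of
$\tau$.

If $P$ has one box, then $\Pi(P)=\rho_\alpha\rt\s_c$ has only the words $w^+$ and $w^-$, and
both belong to $\tau$. By (F2) there is no other composition factor, which contradicts the
definition of $\alpha$.

Otherwise $w^+$ and $w^-$ have the same first letter $x$, and we write $w^\pm=(x,v^\pm)$. By
(F3) and \eqref{onebox},
\[
\tau\into\rho_x\rt\tau'
\]
for an irreducible subquotient $\tau'$ of some $\Pi(P\setminus\{p\})$. By induction, $h$ is
constant on the words of $\tau'$. By (F4), each word of $\tau$ arises from a word of $\tau'$
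by inserting one letter. So the values of $h$ on the words of $\tau$ differ by at most one.
Hence $j-1$ is such a value, and $w^-$ is a word of $\tau$ by Lemma~\ref{join}.

No word of $\tau'$ begins with $x$, because by (F3) a word of $\tau$ would then begin with
$x,x$. So in both $w^+$ and $w^-$ the inserted letter is the first one, and $v^+$ and $v^-$
are words of $\tau'$. But $h(v^+)=h(v^-)+1$, a contradiction.
\end{proof}

\begin{theorem}\label{length}
In the Grothendieck group, $\Pi(P)=\tau_0+\tau_1+\dots+\tau_m$, where $\tau_j$ is
irreducible and its set of words is $W_j$.
\end{theorem}

\begin{proof}
By (F2) and the two lemmas, the set of words of each composition factor is one of the $W_j$.
Each $W_j$ is nonempty and its words have multiplicity one, so it belongs to exactly one
composition factor.
\end{proof}

For the diagram of $\pi_L$, the number $m$ counts the rows that contain $\alpha$. So
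Theorem~\ref{intro} follows.

\begin{remark}\label{classes}
If the $a_i$ lie in several classes modulo $\Z$, then $\pi_L$ is the product of the ladder
representations attached to the classes \cite{Z}. Let $P$ be the disjoint union of their
diagrams, with boxes from different classes incomparable. Then \eqref{kl} holds because
$m^*$ is multiplicative, and Lemma~\ref{boxes}(i)--(iii) remain true. This section uses no
other properties of $P$ and its subsets $J\setminus J'$, so Theorem~\ref{intro} holds in
this case too.
\end{remark}

\section{\large{Tempered subquotients of $\pi_L\rt\s_c$}}\label{s4}

From now on $P$ is the diagram of $\pi_L$, so that it has no empty rows. We first identify
the factor $\tau_m$.

\begin{prop}\label{socle}
The representation $\tau_m$ is the unique irreducible subrepresentation of
\[
\Sigma=\delta[a_1,b_1]\times\dots\times\delta[a_t,b_t]\rt\s_c,
\]
and hence of $\pi_L\rt\s_c$.
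\end{prop}

\begin{proof}
Let $u_i=(b_i,b_i-1,\dots,a_i)$ and $u=u_1\cdots u_t$. Then
$\pi_L\rt\s_c\into\Sigma\into I(u)$, so every irreducible subrepresentation of $\Sigma$ has
the word $u$. Since all letters of $u$ are positive, \eqref{tadic} shows that its
multiplicity in $\Sigma$ is the number of ways of writing $u$ as a shuffle of
$u_1,\dots,u_t$. The letter $a_1$ occurs only in $u_1$, at its end. So in such a shuffle
$u_1$ fills the initial positions, and by induction the shuffle is unique.

Thus $\Sigma$ has only one irreducible subrepresentation. It lies in $\pi_L\rt\s_c$, and it
is $\tau_m$ because $h(u)=m$.
\end{proof}

Recall that an irreducible representation is \emph{strongly positive} if all exponents are
positive in each of its embeddings into a representation induced from a cuspidal one. For
$\tau_j$ this means, by (F2), that all letters of all its words are positive. Casselman's
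criterion \cite{C} says that $\tau_j$ is tempered (resp.\ square-integrable) if and only if
all partial sums $w_1+\dots+w_r$, $r\ge1$, of all its words are non-negative (resp.\
positive).

\begin{theorem}\label{temp}
The representation $\pi_L\rt\s_c$ has an irreducible tempered subquotient if and only if
$\alpha>0$ and $a_i=\alpha-t+i$ for all $i$. In that case there is exactly one, and it has
multiplicity one. It is strongly positive, and it is the unique irreducible
subrepresentation both of $\pi_L\rt\s_c$ and of
\[
\delta[\alpha-t+1,b_1]\times\dots\times\delta[\alpha,b_t]\rt\s_c .
\]
\end{theorem}

\begin{proof}
If $J_j\neq P$, then some word with $J(w)=J_j$ begins with a negative letter, so $\tau_j$ is
not tempered. If $J_j=P$, then $j=m$ and $q_m$ is the greatest box. Every $w\in W_m$ has
$q_m\in J(w)$, hence $J(w)=P$. So all letters are positive, and $\tau_m$ is strongly
positive and square-integrable.

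It remains to decide when $P$ has a greatest box of exponent $\alpha$. The box $(t,a_t)$ is
always maximal. It is the greatest box exactly when $a_t-a_i\le t-i$ for all $i$, that is,
when $a_i=a_t-t+i$ for all $i$. This gives the criterion, and Proposition~\ref{socle} gives
the last assertion.
\end{proof}

\section{\large{Non-tempered subquotients of $\pi_L\rt\s_c$}}\label{s5}

The Langlands data of $\tau_j$ can be read from the ideal $J_j$, which we now make explicit
in the notation of \cite{B}. If $m>0$, the rows that contain $\alpha$ form an interval
$[i_m,i_M]$. Let $1\le j\le m$ and $k=i_m+j-1$, so that $q_j=(k,\alpha)$ and
\[
J_j=\{(i,x)\in P: i\le k,\ x\ge\alpha-k+i\}.
\]
For $i\le k$ we have $a_i\le a_k-(k-i)\le\alpha-k+i$. Let $k_m$ be the least $i$ with
$\alpha-k+i\le b_i$. Since $b_i-i$ is non-decreasing, the nonempty rows of $J_j$ are
$[\alpha-k+i,b_i]$ for $k_m\le i\le k$. The rows of $P\setminus J_j$ are therefore
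$[a_i,c_i]$, where
\[
c_i=\alpha-k+i-1\quad\text{for }k_m\le i\le k,\qquad c_i=b_i\quad\text{otherwise}.
\]
By Theorem~\ref{temp} applied to $\pi(J_j)$, the representation
\[
\delta[\alpha-k+k_m,b_{k_m}]\times\dots\times\delta[\alpha,b_k]\rt\s_c
\]
has a unique irreducible subrepresentation $\s_k$, which is strongly positive. By
Proposition~\ref{socle}, $\s_k$ is the composition factor of $\Pi(J_j)$ on whose words
$h=j$. The $a_i$ and the $c_i$ are strictly increasing, so we may define
\[
\pi_k=L(\delta[-c_t,-a_t],\dots,\delta[-c_1,-a_1];\s_k),
\]
with $\pi_k=\s_k$ if all the segments are empty.

\begin{theorem}\label{main}
In the Grothendieck group,
\[
\pi_L\rt\s_c=L(\delta[-b_t,-a_t],\dots,\delta[-b_1,-a_1];\s_c)+\sum_{k\in[i_m,i_M]}\pi_k ,
\]
where the sum is empty if $m=0$. If $a_i=\alpha-t+i$ for all $i$, then $i_M=t$ and
$\pi_t=\s_t$. Apart from this one, all the summands are non-tempered. In particular,
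$\pi_L\rt\s_c$ is reducible if and only if $\nu^x\rho\rt\s_c$ is reducible for some
$\nu^x\rho$ in the cuspidal support of $\pi_L$.
\end{theorem}

\begin{proof}
We show that the summands are $\tau_0,\dots,\tau_m$, in this order. For $j\ge1$ keep the
notation above and put $\s=\s_k$. For $j=0$ put $c_i=b_i$ and $\s=\s_c$.

Choose a word $vv'$ with $J(vv')=J_j$, where $v$ consists of the negative letters and $v'$
of the positive ones. It is a word of $\tau_j$. By (F3), $\tau_j\into\xi\rt\tau'$, where the
cuspidal support of $\xi$ is given by $v$ and $\xi\otimes\tau'$ occurs in a term of
\eqref{struct}. That term has $J'=\emptyset$, since $v$ has no positive letter. It has
$J=J_j$, since by Lemma~\ref{boxes}(i) an ideal is determined by the multiset of its
exponents. Thus
\[
\xi=\widetilde{\pi(P\setminus J_j)}=L(\delta[-c_t,-a_t],\dots,\delta[-c_1,-a_1]),
\qquad \tau'\le\Pi(J_j).
\]
The letter $\alpha$ does not occur in $v$, so by (F3) we have $h=j$ on the words of $\tau'$.
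Hence $\tau'=\s$, and
\[
\tau_j\into\delta[-c_t,-a_t]\times\dots\times\delta[-c_1,-a_1]\rt\s .
\]
So $\tau_j$ is the Langlands subrepresentation of the right-hand side, as claimed. The
remaining assertions follow from Theorems~\ref{length} and~\ref{temp}.
\end{proof}

\end{document}
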